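\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\Tow}{Tow}
\DeclareMathOperator{\Ent}{Ent}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{Tower-Type Bounds for Popular Differences of Corners}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mandache and Berger used regularity methods to strengthen the corners theorem as follows. If $\beta<\alpha^4$ and $N$ is sufficiently large, then every subset of $[N]^2$ of density $\alpha$ contains $\beta N^2$ corners with the same nonzero difference. Fox, Sah, Sawhney, Stoner, and Zhao raised the problem of how large $N$ has to be. We prove that the answer is of tower type. For $\beta=\alpha^4$, and also for any fixed higher power of $\alpha$, the threshold is a tower of twos whose height is $\Omega(\sqrt{\log(1/\alpha)})$ and $O(\log(1/\alpha))$. For rotated corners, and for all other full-rank three-point matrix patterns in dimension at least two, we determine the order of the height: getting within $\epsilon$ of the random bound takes a tower of height $\Theta(\log(1/\epsilon))$.
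\end{abstract}

\section{Introduction}

How many pawns can stand on an $N\times N$ board if no three of them may occupy squares of the form $(x,y)$, $(x+d,y)$, $(x,y+d)$ with $d\neq0$? Such a triple is a \emph{corner}, and $d$ is its \emph{difference}. Let $\sigma(N)$ be the largest density of a corner-free subset of $[N]^2$. Ajtai and Szemer\'edi \cite{AS} proved that $\sigma(N)\to0$, and Shkredov \cite{Shk} gave the first reasonable rate. Recently, Jaber, Liu, Lovett, Ostuni, and Sawhney \cite{JLLOS} showed that $\sigma(N)\le 2^{-\Omega((\log N)^c)}$ for a small constant $c>0$. For a lower bound, take the points for which $x-y$ lies in Behrend's set \cite{Beh} with no three-term arithmetic progression. This gives
\begin{equation}\label{behrend}
\sigma(N)\ge 2^{-O(\sqrt{\log N})}.
\end{equation}

For $A\subset[N]^2$, let $t_A(d)$ be the number of corners in $A$ with difference $d$, divided by $N^2$. Behrend's construction also yields sets of density $\alpha$ for which the average of $t_A(d)$ is smaller than any fixed power of $\alpha$. One may still hope that some particular nonzero $d$ does much better than the average.

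For three-term progressions this is a theorem of Green \cite{Green}. If $N$ is large in terms of $\epsilon$, then every subset of $[N]$ of density $\alpha$ contains $(\alpha^3-\epsilon)N$ progressions with the same nonzero difference. Fox and Pham \cite{FP1,FP2} showed that tower-type bounds are necessary for the analogous statement in vector spaces. Fox, Pham, and Zhao \cite{FPZ} then proved that the threshold in the integers is a tower of height $\Theta(\log(1/\epsilon))$.

For corners the random bound $\alpha^3$ cannot be reached \cite{Man}, but a polynomial bound survives. This was proved in the ergodic setting by Chu \cite{Chu}, in vector spaces by Mandache \cite{Man}, and in the integers by Berger \cite{Ber}. Let $N(\alpha,\beta)$ be the least integer such that, for each $N\ge N(\alpha,\beta)$ and each $A\subset[N]^2$ of density at least $\alpha$, there is a nonzero $d$ with $t_A(d)\ge\beta$.

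\begin{thm}[Mandache \cite{Man}, Berger \cite{Ber}]\label{thm:MB}
If $0<\alpha\le1$ and $0<\beta<\alpha^4$, then $N(\alpha,\beta)$ exists.
\end{thm}

These authors in fact allow $\beta$ up to a somewhat larger value, which is defined by a variational problem. Fox, Sah, Sawhney, Stoner, and Zhao \cite{FSSSZ} showed that the exponent $4$ is nevertheless best possible. After recalling the tower-type threshold for progressions, they left the corresponding quantitative question for corners open.

The proofs of Theorem \ref{thm:MB} alternate between graph regularity and arithmetic regularity, so the bounds they give are enormous. It is not evident that this is necessary. The theorem asks for far fewer corners than a random set has, whereas the examples in \cite{FPZ} fall only slightly below the random bound. Our main result shows that a tower is needed, and that one of logarithmic height is enough.

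\begin{thm}\label{thm:main}
There are absolute constants $c,C>0$ such that, for $0<\alpha\le1/2$ and $0<\beta\le\alpha^4$,
\[
\Tow\left(\frac{c\log(1/\alpha)}{\sqrt{\log(1/\beta)}}\right)\le N(\alpha,\beta)\le\Tow\big(C\log(1/\alpha)\big).
\]
\end{thm}

Thus, even if we settle for $\alpha^{100}N^2$ corners with a common difference, $N$ has to be a tower of height $\Omega(\sqrt{\log(1/\alpha)})$. The two heights in Theorem \ref{thm:main} do not match. As we explain in the concluding remarks, an upper bound matching our lower bound would imply that (\ref{behrend}) is sharp.

Popular difference theorems are usually stated with an additive error. In that form the result reads as follows.

\begin{cor}\label{cor:eps}
For $0<\epsilon\le 1/32$, let $N_0(\epsilon)$ be the least integer such that, for $N\ge N_0(\epsilon)$, every $A\subset[N]^2$ has a nonzero $d$ with $t_A(d)\ge\alpha^4-\epsilon$, where $\alpha$ is the density of $A$. Then $N_0(\epsilon)$ is a tower of twos of height $\Omega(\sqrt{\log(1/\epsilon)})$ and $O(\log(1/\epsilon))$.
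\end{cor}

The picture changes when corners may be rotated. Ackelsberg, Bergelson, and Best \cite{ABB} asked whether the triangles $(x,y)$, $(x+a,y+b)$, $(x-b,y+a)$ have a difference $(a,b)$ that nearly attains the random bound. Kova\v{c} \cite{Kov} and, independently, Berger, Sah, Sawhney, and Tidor \cite{BSST} proved that they do. The second paper treats every pattern $x,\ x+M_1d,\ x+M_2d$ in $\Z^r$ for which the integer matrices $M_1$, $M_2$, and $M_2-M_1$ are nonsingular. Such a pattern is said to have \emph{full rank}.

Let $N_M(\epsilon)$ be the least integer such that, for $N\ge N_M(\epsilon)$, every $A\subset[N]^r$ contains $(\alpha^3-\epsilon)N^r$ copies of the pattern with the same nonzero $d\in\Z^r$, where $\alpha$ is the density of $A$. Here we can determine the order of the height.

\begin{thm}\label{thm:matrix}
For every full-rank three-point pattern in dimension $r\ge2$, the threshold $N_M(\epsilon)$ is a tower of twos of height $\Theta(\log(1/\epsilon))$ as $\epsilon\to0$. The implied constants depend only on the pattern.
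\end{thm}

\noindent\textbf{Organization.} Section \ref{sec:upper} contains the upper bounds in Theorem \ref{thm:main} and Corollary \ref{cor:eps}, and Section \ref{sec:lower} contains the lower bounds. Theorem \ref{thm:matrix} is proved in Section \ref{sec:matrix}. We finish with some remarks and open problems.

\medskip
We write $\log$ for the binary logarithm and $\ln$ for the natural one. We put $e(t)=e^{2\pi it}$, and $\|t\|$ is the distance from $t$ to the nearest integer. Towers are defined by $\Tow(0,u)=u$ and $\Tow(h+1,u)=2^{\Tow(h,u)}$. We abbreviate $\Tow(h,1)$ to $\Tow(h)$, and round non-integer heights down.

\section{Upper bound}\label{sec:upper}

The goal of this section is the following theorem.

\begin{thm}\label{thm:upper}
There is an absolute constant $C$ such that, if $A\subset[N]^2$ has density $0<\alpha\le0.9$ and $N\ge\Tow(C\log(2/\alpha))$, then $t_A(d)\ge\alpha^4$ for some nonzero $d$.
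\end{thm}

We first check that it gives the upper bounds in the introduction. For Theorem \ref{thm:main}, apply it to a subset of $A$ with exactly $\lceil\alpha N^2\rceil$ points. For Corollary \ref{cor:eps}, there is nothing to prove if $\alpha^4\le\epsilon$, and Theorem \ref{thm:upper} covers $\epsilon^{1/4}<\alpha\le0.9$. If $\alpha>0.9$ and $N\ge2/\epsilon$, then $t_A(1)\ge1-3(1-\alpha)-2/N\ge\alpha^4-\epsilon$.

The proof of Theorem \ref{thm:upper} refines a partition of $\Z/N\Z$ repeatedly. As in Fox's proof of the graph removal lemma \cite{Fox} (see also \cite{MS}), progress is measured by entropy, which keeps the number of steps logarithmic. The main difficulty is to keep each step cheap, since making the parts of the partition Fourier uniform would cost a tower every time. We avoid this by using only that the convolution of two parts is almost periodic, which costs a single exponential.

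Let $G=\Z/N\Z$, identified with $[N]$. Fourier coefficients, convolutions, and $L^p$ norms are normalized by averaging. For $\Gamma\subset G$, the \emph{Bohr set} $B=B(\Gamma,\rho)$ consists of all $d$ with $\|\xi d/N\|\le\rho$ for every $\xi\in\Gamma$. It has at least $\rho^{|\Gamma|}|G|$ elements \cite[Section 4.4]{TV}. Put $W=|G|/|B|$, $\mu=W1_B$, and $\nu=\mu*\mu$. Then $\nu$ is symmetric and nonnegative, has mean one, and is supported on $B(\Gamma,2\rho)$. Moreover,
\begin{equation}\label{bohr}
\widehat\nu\ge0\qquad\text{and}\qquad\sum_\xi\widehat\nu(\xi)=\nu(0)=W\le\rho^{-|\Gamma|}.
\end{equation}

Following Solymosi \cite{Sol}, we view corners as triangles. Let $\Omega=\{p\in G^3:p_1+p_2+p_3=0\}$, and define $f:\Omega\to\{0,1\}$ by $f(p)=1_A(p_1,p_2)$. For $x\in G^3$, let $x^{(i)}$ be the point of $\Omega$ that agrees with $x$ outside the $i$th coordinate. The first two coordinates of $x^{(1)},x^{(2)},x^{(3)}$ form a corner in $G^2$ with difference $-(x_1+x_2+x_3)$.

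Write $\E_\nu$ for the average over $x\in G^3$ with weight $\nu(x_1+x_2+x_3)$. For functions $h_1,h_2,h_3$ on $\Omega$, put
\[
\Lambda(h_1,h_2,h_3)=\E_\nu\big[h_1(x^{(1)})h_2(x^{(2)})h_3(x^{(3)})\big].
\]
So $\Lambda(f,f,f)$ is the density of corners modulo $N$ in $A$, with the difference weighted by $\nu$.

Let $P$ be a partition of $G$, and let $P(y)$ be the part containing $y$. We write $f_P$ for the conditional expectation of $f$ given $P(p_1),P(p_2),P(p_3)$, and $f_{P,i}$ for its conditional expectation given only the two parts $P(p_j)$ with $j\ne i$. All four functions take values in $[0,1]$ and have mean $\alpha$. Define
\[
\Ent(h)=\E_\Omega[h\ln(h/\alpha)],\qquad H(P)=\Ent(f_P)+\sum_{i=1}^3\Ent(f_{P,i}).
\]
Then $0\le H(P)\le4\alpha\ln(1/\alpha)$. If $Q$ refines $P$, Pinsker's inequality gives
\begin{equation}\label{pinsker}
\Ent(f_Q)-\Ent(f_P)=\E_\Omega[f_Q\ln(f_Q/f_P)]\ge\frac{\|f_Q-f_P\|_1^2}{2\alpha}.
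\end{equation}
The same holds with $f_{Q,i}$ and $f_{P,i}$ in place of $f_Q$ and $f_P$.

We need the weak regularity lemma of Frieze and Kannan \cite{FK} and its counting lemma. For $\{i,j,k\}=\{1,2,3\}$, let $\|h\|_{\square,i}$ be the maximum of $|\E_\Omega[h(p)v(p_j)w(p_k)]|$ over complex functions $v,w$ bounded by $1$.

\begin{lem}[Weak regularity lemma]\label{lem:weak}
For every $\gamma>0$, each partition $P$ of $G$ has a refinement $Q$ with $|Q|\le4^{768/\gamma^2}|P|$ such that $\|f-f_{Q,i}\|_{\square,i}\le\gamma$ for $i=1,2,3$.
\end{lem}

\begin{proof}
Start with $Q=P$, and suppose the condition fails for some $i$. Splitting $v$ and $w$ into four nonnegative pieces each, we find sets $U,V$ with $|\E_\Omega[(f-f_{Q,i})1_U(p_j)1_V(p_k)]|>\gamma/16$. Refining $Q$ by $U$ and $V$ multiplies its size by at most $4$ and raises $\sum_i\|f_{Q,i}\|_2^2$ by at least $\gamma^2/256$. This sum never exceeds $3$.
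\end{proof}

\begin{lem}[Counting lemma]\label{lem:count}
If $Q$ is as in Lemma \ref{lem:weak}, then $|\Lambda(f,f,f)-\Lambda(f_{Q,1},f_{Q,2},f_{Q,3})|\le3W\gamma$.
\end{lem}

\begin{proof}
Replace the arguments one at a time. When replacing the $i$th, expand $\nu$ into characters and fix $x_i$. The character and the other two factors then have the form $v(x_j)w(x_k)$, so (\ref{bohr}) bounds the change by $W\gamma$.
\end{proof}

The next lemma is the almost periodicity mentioned above. It follows from Bogolyubov's classical argument.

\begin{lem}\label{lem:periodic}
Let $P$ be a partition of $G$ into $m$ parts and let $0<\rho<1$. There is $\Gamma\subset G$ with $1\in\Gamma$ and $|\Gamma|\le\rho^{-2}+1$ such that, for all functions $\psi_{XY}:G\to[-1,1]$ indexed by $X,Y\in P$ and all $d\in B(\Gamma,2\rho)$,
\[
\left|\E_\Omega\big[\psi_{P(p_1)P(p_2)}(p_3+d)-\psi_{P(p_1)P(p_2)}(p_3)\big]\right|\le13m^2\rho.
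\]
\end{lem}

\begin{proof}
Let $\Gamma$ consist of $1$ and all $\xi$ with $|\widehat{1_X}(\xi)|\ge\rho$ for some $X\in P$. The bound on $|\Gamma|$ follows from $\sum_X\sum_\xi|\widehat{1_X}(\xi)|^2=1$. For $d\in B(\Gamma,2\rho)$ we have $|\widehat{1_X}(\xi)|\,|e(\xi d/N)-1|\le4\pi\rho$ for every $\xi$ and $X$. By Parseval's identity, $r_{XY}=1_X*1_Y$ satisfies $\|r_{XY}(\cdot+d)-r_{XY}\|_2\le4\pi\rho$. The expectation in the statement equals
\[
\sum_{X,Y}\E_{y\in G}\big[(r_{XY}(y+d)-r_{XY}(y))\psi_{XY}(-y)\big],
\]
and the lemma follows.
\end{proof}

Let $e_1,e_2,e_3$ be the coordinate vectors. The \emph{marginals} of a function $F:G^3\to[0,1]$ are the functions $s_i(p)=\E_{d\in G}[\nu(d)F(p+de_i)]$ on $\Omega$. For every function $h$ on $\Omega$ they satisfy
\begin{equation}\label{marginal}
\E_\nu[F(x)h(x^{(i)})]=\E_\Omega[s_ih].
\end{equation}
The exponent $4$ comes from the following form of an inequality used by Chu \cite{Chu} and Mandache \cite{Man}. We include a small gain, which will absorb the error terms.

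\begin{lem}\label{lem:four}
If $F:G^3\to[0,1]$ has marginals $s_1,s_2,s_3$ and $a=\E_\nu[F]\in(0,0.9]$, then $\Lambda(s_1,s_2,s_3)\ge(1+5\cdot10^{-5})a^4$.
\end{lem}

\begin{proof}
Put $\Delta_i=\|s_i/a-1\|_1$. We use $F\le1$, then Jensen's inequality together with (\ref{marginal}), and then Pinsker's inequality:
\[
\Lambda(s_1,s_2,s_3)\ge\E_\nu\Big[F(x)\prod_is_i(x^{(i)})\Big]\ge a\exp\Big(\frac1a\sum_i\E_\Omega[s_i\ln s_i]\Big)\ge a^4\exp\Big(\frac12\sum_i\Delta_i^2\Big).
\]
This is enough if some $\Delta_i\ge1/100$. Otherwise, use $y_1y_2y_3\ge1-\sum_i|y_i-1|$, which holds for all nonnegative $y_i$. As each $x^{(i)}$ is uniform on $\Omega$, we get $\Lambda(s_1,s_2,s_3)\ge0.97a^3\ge1.07a^4$.
\end{proof}

We can now prove the increment lemma. Fix $\eta=10^{-7}$ and $\delta=\eta\alpha^4/3$.

\begin{lem}\label{lem:increment}
Suppose that $A$ has density $0<\alpha\le0.9$ and that $t_A(d)<\alpha^4$ for all nonzero $d$. Let $P$ be a partition of $G$, put $u=|P|/\delta$, and suppose that $N\ge\Tow(3,u)$. Then $P$ has a refinement $Q$ with $|Q|/\delta\le\Tow(3,u)$ and $H(Q)\ge H(P)+\eta^2\alpha/2$.
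\end{lem}

\begin{proof}
Let $m=|P|$ and $\rho=u^{-3}$, so that $13m^2\rho\le\delta$. Take $\Gamma$ from Lemma \ref{lem:periodic} and define $\nu$ from $B(\Gamma,\rho)$. By (\ref{bohr}), $W\le2^{u^7}\le\delta N$.

Extend $f_P$ to a function $F:G^3\to[0,1]$ which is constant on each box $X\times Y\times Z$ with $X,Y,Z\in P$, giving it the value $0$ on boxes that miss $\Omega$. Let $s_1,s_2,s_3$ be its marginals. We will show that, unless the entropy increases, $s_i$ is close to $f_{Q,i}$. Lemma \ref{lem:four} will then produce too many corners.

We first find a test function of bounded complexity that detects the distance between $s_3$ and $f_{P,3}$. For $X,Y\in P$ and $z\in G$, let $\psi_{XY}(z)$ be the value of $F$ on $X\times Y\times\{z\}$ minus the value that $f_{P,3}$ takes when $p_1\in X$ and $p_2\in Y$. Let $\kappa_{XY}$ be the sign of $\psi_{XY}*\nu$, and put $\tau_{XY}=\kappa_{XY}*\nu$. All of these functions take values in $[-1,1]$. Writing $X=P(p_1)$ and $Y=P(p_2)$ inside the expectations, we have
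\begin{align}
\|s_3-f_{P,3}\|_1&=\E_d\Big[\nu(d)\,\E_\Omega[\kappa_{XY}(p_3)\psi_{XY}(p_3+d)]\Big]\nonumber\\
&\le\E_d\Big[\nu(d)\,\E_\Omega[\kappa_{XY}(p_3-d)\psi_{XY}(p_3)]\Big]+\delta\nonumber\\
&=\E_\Omega[\tau\cdot(f_P-f_{P,3})]+\delta,\label{test}
\end{align}
where $\tau(p)=\tau_{P(p_1)P(p_2)}(p_3)$. The inequality is Lemma \ref{lem:periodic}, applied with the shift $-d$ to the functions $z\mapsto\kappa_{XY}(z)\psi_{XY}(z+d)$.

Do the same for the other two coordinates, which gives $3m^2$ functions $\tau_{XY}$ in all. Refine $P$ so that each of them varies by at most $\delta$ on every part. This takes at most $m(3/\delta)^{3m^2}\le2^{u^3}$ parts. Then apply Lemma \ref{lem:weak} with $\gamma=\delta/(m^2W)$ to obtain $Q$. Since $1/\gamma\le u^22^{u^7}$, we have $|Q|/\delta\le2^{2^{u^8}}\le\Tow(3,u)$.

Suppose for contradiction that $H(Q)<H(P)+\eta^2\alpha/2$. By (\ref{pinsker}),
\begin{equation}\label{close}
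\|f_Q-f_P\|_1\le\eta\alpha\qquad\text{and}\qquad\|f_{Q,i}-f_{P,i}\|_1\le\eta\alpha\quad\text{for }i=1,2,3.
\end{equation}
Split
\[
f_P-f_{P,3}=(f_P-f_Q)+(f_Q-f)+(f-f_{Q,3})+(f_{Q,3}-f_{P,3}),
\]
and consider the inner product of each term with $\tau$. The first and last are at most $\eta\alpha$ by (\ref{close}). The second is at most $\delta$, because $\tau$ is uniformly within $\delta$ of a function of $Q(p_1),Q(p_2),Q(p_3)$, and $f_Q-f$ is orthogonal to all such functions. For the third, write
\[
\tau(p)=\sum_{X,Y}\sum_\xi\widehat{\tau_{XY}}(\xi)\cdot1_X(p_1)e(-\xi p_1/N)\cdot1_Y(p_2)e(-\xi p_2/N).
\]
As $\sum_\xi|\widehat{\tau_{XY}}(\xi)|\le W$, the third inner product is at most $m^2W\gamma=\delta$.

Hence (\ref{test}) gives $\|s_3-f_{P,3}\|_1\le2\eta\alpha+3\delta\le3\eta\alpha$. The other coordinates are symmetric, and (\ref{close}) yields
\begin{equation}\label{sclose}
\|s_i-f_{Q,i}\|_1\le4\eta\alpha\quad\text{for }i=1,2,3.
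\end{equation}

We now trim $F$ so that its marginals lie below the functions $f_{Q,i}$. Let
\[
F'(x)=F(x)\min\left(1,\ \min_i\frac{f_{Q,i}(x^{(i)})}{s_i(x^{(i)})}\right),
\]
where a ratio with denominator zero is read as $1$. The marginals of $F'$ satisfy $s_i'\le f_{Q,i}$, so $a=\E_\nu[F']\le\alpha$. By (\ref{marginal}) and (\ref{sclose}),
\[
a\ge\E_\Omega[s_1]-\sum_i\|s_i-f_{Q,i}\|_1\ge(1-16\eta)\alpha.
\]
Lemmas \ref{lem:count} and \ref{lem:four} now give
\[
\Lambda(f,f,f)\ge\Lambda(s_1',s_2',s_3')-3\delta\ge(1+5\cdot10^{-5})(1-64\eta)\alpha^4-3\delta>\alpha^4+2\delta.
\]

On the other hand, since $1\in\Gamma$, each $d$ in the support of $\nu$ is represented by an integer with $|d|\le2\rho N$. At most $2|d|N\le\delta N^2$ corners modulo $N$ with this difference wrap around. The difference $d=0$ has weight $W/N\le\delta$. Our assumption on $A$ therefore gives $\Lambda(f,f,f)\le\alpha^4+2\delta$, a contradiction.
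\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:upper}]
Suppose that $t_A(d)<\alpha^4$ for all nonzero $d$, and let $s=\lfloor8\eta^{-2}\ln(1/\alpha)\rfloor+1$. If $N\ge\Tow(3s,1/\delta)$, then we can apply Lemma \ref{lem:increment} $s$ times, starting from the trivial partition. The resulting partition has $H>4\alpha\ln(1/\alpha)$, which is impossible. Hence $N<\Tow(3s,1/\delta)\le\Tow(C\log(2/\alpha))$.
\end{proof}

\section{Lower bound}\label{sec:lower}

The lower bound comes from a construction that turns any dense corner-free set into a set with no popular difference in a vastly larger grid.

\begin{thm}\label{thm:lower}
Let $k\ge16$ be a power of two, let $L\ge0$ be an integer, and let $N=k\Tow(L,2k)$. There is $A\subset[N]^2$ of density at least $(\sigma(k^2)/16)^{L+1}$ such that $t_A(d)<3/k$ for every nonzero $d$.
\end{thm}

To deduce the lower bound in Theorem \ref{thm:main}, let $k$ be the least power of two that is at least $3/\beta$. By (\ref{behrend}), $\sigma(k^2)/16\ge2^{-C'\sqrt{\log(1/\beta)}}$ for an absolute constant $C'$. Put
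\[
h=\left\lfloor\frac{\log(1/\alpha)}{C'\sqrt{\log(1/\beta)}}\right\rfloor.
\]
If $h=0$ the bound is trivial. Otherwise, Theorem \ref{thm:lower} with $L=h-1$ shows that $N(\alpha,\beta)>\Tow(h)$. The lower bound in Corollary \ref{cor:eps} is the case $\alpha=(2\epsilon)^{1/4}$ and $\beta=\epsilon$.

\medskip
\noindent\textbf{Construction idea}
\smallskip

Take a subset of the torus in which all corners have very small difference, and pull it back to the grid by a map $p\mapsto\xi p$. This removes every corner whose difference $d$ has $\xi d$ away from the integers. No single frequency $\xi$ works for all $d$. We therefore cut the grid into square cells and choose an independent random frequency in each. A given $d$ then survives in only a small proportion of the cells, apart from an event whose probability is exponentially small in the number of cells. So one such level deals with an exponentially long range of differences. The next level uses much smaller cells and continues where the previous one stopped, and $A$ is the intersection of all the levels.

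Placing independent random copies of a pattern-free set in every cell, level after level, is a technique of Fox and Pham \cite{FP2}, who used it for progressions in $\mathbb{F}_p^n$. Their cells are cosets of subspaces. Ours are squares, so we also have to account for corners that cross from one cell to another.

\subsection{A subset of the torus with only small corners}

\begin{lem}\label{lem:torus}
For each positive integer $n$ there is $R\subset(\R/\Z)^2$ of measure $\sigma(n)/16$ such that $v,\ v+(t,0),\ v+(0,t)\in R$ implies $\|t\|<1/(4n)$.
\end{lem}

\begin{proof}
Let $S\subset[n]^2$ be a corner-free set of density $\sigma(n)$, and let $R$ be the image of $\frac1{2n}\big(S+[0,\frac12)^2\big)$. It has the stated measure. If the three points lie in $R$, then they come from points $(x,y)$, $(x+a,y)$, $(x,y+b)$ of $S$. Modulo $2n$, both $a$ and $b$ are at distance less than $1/2$ from $2nt$. As $a$ and $b$ are integers in $(-n,n)$, they are equal. Since $S$ is corner-free, $a=0$, and so $\|t\|<1/(4n)$.
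\end{proof}

\subsection{Proof of Theorem \ref{thm:lower}}

\subsubsection{The construction}

\noindent\textbf{Choice of constants.} Let $n=k^2$ and take $R$ from Lemma \ref{lem:torus}. Let $m_1=2k$ and $m_{i+1}=2^{m_i}$, so that $N=km_{L+1}$. Let $D_i=N/(km_i)$ for $1\le i\le L+1$. These numbers are powers of two, and they decrease from $D_1=N/(2n)$ to $D_{L+1}=1$. We will choose shifts $\theta_0,\dots,\theta_L\in(\R/\Z)^2$ at the end.

\smallskip
\noindent\textbf{Level $0$.} Let $A_0=\{p\in[N]^2:p/(2N)+\theta_0\in R\}$.

\smallskip
\noindent\textbf{Level $i$ for $1\le i\le L$.} Cut $[N]^2$ into $m_i^2$ square cells of side $kD_i$, and give each cell $C$ the frequency $\xi_C$ supplied by Lemma \ref{lem:freq} below. A point $p\in C$ belongs to $A_i$ if $\xi_Cp+\theta_i\in R$.

\smallskip
Finally, let $A=A_0\cap A_1\cap\dots\cap A_L$.

\subsubsection{The proof}

\begin{lem}\label{lem:freq}
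For each $1\le i\le L$, the cells of level $i$ can be given real frequencies $\xi_C$ so that, whenever $D_{i+1}\le|d|<D_i$, fewer than $m_i^2/k$ cells satisfy $\|\xi_Cd\|<1/(4n)$.
\end{lem}

\begin{proof}
Choose the frequencies independently and uniformly from $[0,1/D_{i+1}]$. Let $T$ be the set of multiples of $D_{i+1}/(4n)$ in $[D_{i+1},D_i)$. Then $|T|\le4nm_{i+1}/m_i\le2k\cdot2^{m_i}$. If $t\in T$ is obtained by rounding $|d|$ down, then $\|\xi_Cd\|<1/(4n)$ implies $\|\xi_Ct\|<1/(2n)$.

Fix $t\in T$. The variable $\xi_Ct$ is uniform on an interval of length at least $1$, so $\|\xi_Ct\|<1/(2n)$ has probability at most $2/n$. Let $q=m_i^2/k$, and note that $q\ge2m_i$. The probability that this event occurs in at least $q$ cells is at most
\[
\binom{m_i^2}{q}\left(\frac2n\right)^q\le\left(\frac{2e}{k}\right)^q\le2^{-2m_i}.
\]
Summing over $t\in T$, the probability of failure is at most $2k\cdot2^{-m_i}<1$.
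\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}]
Fix the frequencies. If the shifts are independent and uniformly random, then each point lies in $A$ with probability $(\sigma(n)/16)^{L+1}$. We fix shifts for which $A$ has at least this density.

Let $0<|d|<N$. If $|d|\ge D_1$, then $\|d/(2N)\|\ge1/(4n)$, and by Lemma \ref{lem:torus} the set $A_0$ has no corner with difference $d$.

Otherwise $D_{i+1}\le|d|<D_i$ for some $1\le i\le L$, and we count the corners in $A_i$ by their point $(x,y)$. The proportion of points whose corner leaves their cell is at most $2|d|/(kD_i)<2/k$. A corner of $A_i$ inside a cell $C$ forces $\|\xi_Cd\|<1/(4n)$. By Lemma \ref{lem:freq}, such cells contain less than a $1/k$ proportion of the points. Hence $t_A(d)<3/k$.
\end{proof}

\section{Popular differences for rotated corners}\label{sec:matrix}

In this section we prove Theorem \ref{thm:matrix}. Put $M_0=0$. We write $|\cdot|$ for the maximum norm on $\R^r$. Implied constants, and the constant $c>0$, depend only on the matrices.

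\subsection{The upper bound}

We adapt the mean cube increment of \cite{FP1,FPZ}. It rests on Schur's inequality, which states that $3y_0y_1y_2\ge\sum_{a\ne b}y_a^2y_b-\sum_ay_a^3$ for nonnegative reals.

Suppose that $A\subset[N]^r$ has density $\alpha$ and has fewer than $(\alpha^3-\epsilon)N^r$ copies of the pattern for each nonzero $d$. We may assume that $N$ is larger than any given constant times $1/\epsilon$. After increasing $N$ by $O(1)$ and halving $\epsilon$, we may also assume that all matrices in $\mathcal M=\{I,M_1,M_2,M_2-M_1\}$ are invertible modulo $N$. We work in $G=(\Z/N\Z)^r$, where (\ref{bohr}) still holds, and put $f=1_A$ and $\delta=\epsilon/64$.

We define Bohr sets $B(\Gamma_j,\rho_j)$ recursively, with $\mu_j,\nu_j,W_j$ as in Section \ref{sec:upper}. Let $\Gamma_0$ consist of the coordinate vectors. Let $\rho_0=c\delta$, where $c$ is so small that at most $\delta N^r$ copies with any given $d\in B(\Gamma_0,2\rho_0)$ wrap around. Put
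\[
\Gamma_{j+1}=\Gamma_j\cup\{M^T\xi:M\in\mathcal M,\ |\widehat f(\xi)|\ge\delta/W_j\},\qquad\rho_{j+1}=\min\big(\rho_j,\delta/(7W_j)\big).
\]
By Parseval's identity and (\ref{bohr}), $W_j\le\Tow(2j+2,O(1/\epsilon))$. For all $\xi$, all $M\in\mathcal M$, and all $d\in B(\Gamma_{j+1},2\rho_{j+1})$, we have $|\widehat f(\xi)|\,|e(\xi\cdot Md/N)-1|\le2\delta/W_j$. So, for such $M$ and $d$, the functions $g_j=f*\nu_j$ satisfy
\begin{equation}\label{smooth}
\|\widehat f-\widehat{g_{j+1}}\|_\infty\le2\delta/W_j\qquad\text{and}\qquad\|g_j(\cdot+Md)-g_j\|_\infty\le2\delta.
\end{equation}
Let $b_j=\E[g_j^3]$, which lies in $[\alpha^3,1]$.

Fix $j\ge1$ with $W_j\le\delta N^r$, and put $h=g_{j+1}$ and $\Lambda_j(h)=\E_{x,d}[\nu_j(d)\prod_ah(x+M_ad)]$. In terms of Fourier coefficients,
\[
\Lambda_j(h)=\sum_\zeta\widehat{\nu_j}(\zeta)\sum\widehat h(\xi_0)\widehat h(\xi_1)\widehat h(\xi_2),
\]
where the inner sum is over solutions of $\xi_0+\xi_1+\xi_2=0$ and $M_1^T\xi_1+M_2^T\xi_2=-\zeta$. Each $\xi_a$ determines the other two. Replacing one factor at a time and using the Cauchy--Schwarz inequality and (\ref{smooth}), we get
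\[
\Lambda_j(h)\le\Lambda_j(f)+6\delta\le\alpha^3-\epsilon+8\delta.
\]

For $a\neq b$, let $\mu$ be the image of $\mu_j$ under $M_b-M_a$. By Jensen's inequality and (\ref{smooth}),
\begin{align*}
\E_{x,d}[\nu_j(d)h(x+M_ad)^2h(x+M_bd)]&=\E[(h^2*\mu)(h*\mu)]\ge\E[(h*\mu)^3]\\
&\ge\E[(h*\mu*\nu_{j-1})^3]=\E[(g_{j-1}*\mu*\nu_{j+1})^3]\ge b_{j-1}-12\delta.
\end{align*}
Schur's inequality now gives $\Lambda_j(h)\ge2b_{j-1}-b_{j+1}-24\delta$. Comparing the two bounds,
\[
b_{j+1}-\alpha^3\ge2(b_{j-1}-\alpha^3)+\epsilon/2.
\]
As $b_j\le1$, this cannot hold for all $j\le2\log(1/\epsilon)+6$. Hence $N^r<W_j/\delta$ for some such $j$, which is the required bound.

\subsection{The lower bound}

This time we only need to beat the random bound slightly. So, as in \cite{FP1,FPZ}, level $i$ modifies only a small region. The regions grow geometrically, which lets the gain from each level outweigh the losses from all earlier ones. We first construct a weighted set.

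We use McDiarmid's inequality \cite{McD}. If a function of $n$ independent variables changes by at most $a$ whenever one variable is changed, then it exceeds its mean by $t$ with probability at most $\exp(-2t^2/(na^2))$.

\smallskip
\noindent\textbf{Choice of constants.} Let $K$ be a sufficiently large power of two, depending on the matrices, and let $L$ be large in terms of $K$. Let $m_1=K^{10r}$, $m_{i+1}=2^{m_i}$, and $N=Km_{L+1}$. For $1\le i\le L+1$, put
\[
n_i=K^{i-L-1}N,\qquad D_i=\frac{n_i}{Km_i},\qquad\delta_i=K^{-2ri}.
\]
Then $D_1>\dots>D_{L+1}=1$ are powers of two, $n_i/D_{i+1}=m_{i+1}$, and $m_i\ge\delta_i^{-5}$. Also,
\begin{equation}\label{errors}
\sum_i\delta_in_i^r\le2K^{-2r}n_1^r.
\end{equation}
The matrices $S_1=M_1^{-1}$, $S_2=-M_2^{-1}$, and $S_0=-S_1-S_2$ are nonsingular. For all $x$ and $d$ they satisfy
\begin{equation}\label{relation}
S_0x+S_1(x+M_1d)+S_2(x+M_2d)=0.
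\end{equation}

\noindent\textbf{The weighted set.} Take disjoint cubes $Q_1,\dots,Q_L\subset[N]^r$, where $Q_i$ has side $n_i$, and cut $Q_i$ into $m_i^r$ cells of side $KD_i$. Let $f=1/2$ outside the cubes. On each cell of $Q_i$, independently, let
\[
f(x)=\frac12+\frac16g(x),\qquad g(x)=\sum_{a=0}^2\cos2\pi(\omega\cdot S_ax+\theta_a).
\]
Here $\theta_0,\theta_1$ are uniform in $\R/\Z$, $\theta_2=\frac12-\theta_0-\theta_1$, and $\omega=(K/D_{i+1})(U-U')$ with $U,U'$ uniform in $[0,1]^r$. The variables $\theta_0,\theta_1,U,U'$ are independent. Note that $0\le f\le1$. Define
\[
X_i(d)=n_i^{-r}\sum_x\Big(f(x)f(x+M_1d)f(x+M_2d)-\frac18\Big),
\]
where the sum is over all $x$ for which the three points lie in $Q_i$.

\begin{lem}\label{lem:block}
For each $1\le i\le L$, the random choices in $Q_i$ can be made so that $|\sum_{x\in Q_i}(f(x)-\frac12)|\le\delta_in_i^r$ and
\[
X_i(d)\le-10^{-3}\ \text{ for }D_{i+1}\le|d|<D_i,\qquad X_i(d)\le2\delta_i\ \text{ for }|d|\ge D_i.
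\]
\end{lem}

\begin{proof}
The function $\phi(v)=\E[\cos2\pi\omega\cdot v]$ is a product of factors $(\sin\pi t/\pi t)^2$, where $t$ runs over the coordinates of $Kv/D_{i+1}$. Hence $\phi(0)=1$ and $0\le\phi(v)\le(D_{i+1}/(K|v|))^2$.

For integers $c_0,c_1,c_2$, the mean of $e(\sum c_a\theta_a)$ vanishes unless $c_0=c_1=c_2$. So, for points $y_0,y_1,y_2$ in one cell, we have $\E[g(y_0)]=0$ and
\[
\E[g(y_0)g(y_1)]=\frac12\sum_a\phi(S_a(y_0-y_1)),\qquad\E[g(y_0)g(y_1)g(y_2)]=-\frac14\sum_\pi\phi\Big(\sum_aS_{\pi(a)}y_a\Big),
\]
where $\pi$ runs over the permutations of $\{0,1,2\}$. If $y_a=x+M_ad$, then (\ref{relation}) shows that the last expression is at most $-1/4$. Expanding the product and using the independence of the cells, we obtain
\[
\E[X_i(d)]\le O\left(\Big(\frac{D_{i+1}}{K|d|}\Big)^2\right)-\frac{q}{864},
\]
where $q$ is the proportion of $x\in Q_i$ whose three points share a cell. If $D_{i+1}\le|d|<D_i$, then $q=1-O(1/K)$ and $\E[X_i(d)]\le-1/900$. If $|d|\ge D_i$, then $\E[X_i(d)]\le O((m_i/m_{i+1})^2)\le\delta_i$.

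It remains to arrange that $X_i(d)\le\E[X_i(d)]+\delta_i$ for all $d$. Changing $d$ by $v$ takes a point across a cell boundary for an $O(|v|/D_i)$ proportion of the $x\in Q_i$. Within a cell, $f$ has Lipschitz constant $O(K/D_{i+1})$. Thus $X_i$ always changes by $O(K|v|/D_{i+1})$. Moreover, $X_i(d)=0$ unless $|d|=O(n_i)$. So it suffices to bound the deviation by $\delta_i/3$ on a fixed set of $O(Km_{i+1}/\delta_i)^r=2^{O(m_i)}$ differences.

Each cell affects $X_i(d)$ by at most $3m_i^{-r}$. Since $r\ge2$ and $m_i\ge\delta_i^{-5}$, McDiarmid's inequality bounds each failure probability by $\exp(-2\delta_i^2m_i^r/81)\le\exp(-m_i^{3/2})$. The same bound applies to both tails of the mean of $f$ on $Q_i$. A union bound completes the proof.
\end{proof}

Fix such choices, and let $d\ne0$. We may assume that $|M_1d|<N$, as otherwise no copy of the pattern fits in the grid. At most $(N-|M_1d|)N^{r-1}$ copies fit. Of these, $O(|d|\sum_in_i^{r-1})=O(|d|N^{r-1}/K)$ meet some $Q_i$ without lying inside it, where we have again used $r\ge2$. As $K$ is large, the total weight of the copies is at most
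\begin{equation}\label{total}
\frac18N^r-c|d|N^{r-1}+\sum_{i=1}^Ln_i^rX_i(d).
\end{equation}

Suppose first that $D_{i+1}\le|d|<D_i$ for some $i$. The terms of the sum before the $i$th total at most $2K^{-r}n_i^r$, and the $i$th is at most $-n_i^r/1000$. By (\ref{errors}), the later ones total at most $4K^{-2r}n_1^r$. If instead $|d|\ge D_1$, then the whole sum is at most $4K^{-2r}n_1^r$, while $c|d|N^{r-1}\ge cK^{L-1}n_1^r/m_1\ge n_1^r$. In both cases (\ref{total}) is at most $(\frac18-2\epsilon)N^r$, where $\epsilon=K^{-rL}/4000$. By (\ref{errors}), the mean of $f$ is within $\epsilon/10$ of $1/2$.

Finally, put each $x$ into $A$ independently with probability $f(x)$. By McDiarmid's inequality, with probability $1-O(N^r)\exp(-\Omega(\epsilon^2N^r))>0$, the size of $A$ and its number of copies with each nonzero difference are all within $\epsilon N^r/10$ of their means. The density $\alpha$ of such a set satisfies $\alpha^3-\epsilon\ge\frac18-1.6\epsilon$, while no nonzero difference has more than $(\frac18-1.9\epsilon)N^r$ copies. Hence $N_M(K^{-rL}/4000)>N\ge\Tow(L)$ for all large $L$. Since $N_M$ is monotone, this completes the proof of Theorem \ref{thm:matrix}.

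\section{Concluding remarks}

\noindent\textbf{The tower height and corner-free sets}
\smallskip

Theorem \ref{thm:main} leaves the height of $N(\alpha,\alpha^4)$ between the orders $\sqrt{\log(1/\alpha)}$ and $\log(1/\alpha)$. Theorem \ref{thm:lower} ties this gap to the corners problem itself, because it shows that the height is at least
\[
\left\lfloor\frac{\log(1/\alpha)}{\log(16/\sigma(n))}\right\rfloor\qquad\text{for some }n=\Theta(\alpha^{-8}).
\]
An upper bound of order $(\log(1/\alpha))^{1-c}$ would therefore imply $\sigma(n)\le2^{-\Omega((\log n)^c)}$. For small $c$ this is the theorem of \cite{JLLOS}, and for $c=1/2$ it says that Behrend's construction is optimal up to the constant in the exponent. We do not know whether the displayed quantity is the true order of the height.

\medskip
\noindent\textbf{Other groups}
\smallskip

In the proof of Theorem \ref{thm:upper}, the cyclic structure of $G$ served only to control corners that wrap around. So the theorem also holds for subsets of $G^2$, where $G$ is any finite abelian group of order at least $\Tow(C\log(2/\alpha))$. The lower bound is more sensitive to the group, as it needs corner-free sets of size $|G|^{2-o(1)}$. Does the height tend to infinity as $\alpha\to0$ when $G=\mathbb{F}_2^n$?

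\medskip
\noindent\textbf{Approaching the optimal density}
\smallskip

Our lower bounds apply to the sharper form of Theorem \ref{thm:MB} in \cite{Ber}, but our upper bound stops at $\beta=\alpha^4$. For fixed $\alpha$, it would be interesting to know how $N(\alpha,\beta)$ grows as $\beta$ approaches the supremum of the values for which it exists. The construction in Section \ref{sec:matrix} uses that the constant function is extremal for full-rank patterns and can be perturbed in both directions. We do not know whether the extremal examples for corners leave such room.

\end{document}
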